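# Infinitely many free boundary min-max geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Zhou proved that a sweepout of positive width yields one geodesic with free boundary on a closed submanifold $N\subset M$. We prove that there are infinitely many, for every metric and every $N$, when $M$ is a closed manifold that is rationally elliptic, or has dimension at most 3, or has finite fundamental group and dimension at most 5. For elliptic $M$ with finite fundamental group, we realize infinitely many widths by geodesics with controlled index and linearly growing length, with constants independent of $N$. For complete orientable 3-manifolds we solve the existence problem, including the cases where all widths vanish.

## 1. Introduction

Throughout, $(M^n,g)$ is a connected complete Riemannian manifold and $N^k\subset M$ is a nonempty closed embedded submanifold with $k<n$. A *chord*, or free boundary geodesic, is a nonconstant geodesic $[0,1]\to M$ that meets $N$ orthogonally at both ends. As in [Z], it may also meet $N$ at interior points.

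### Known results

Zhou [Z] proved that a positive width of a class of one-parameter sweepouts is the energy of a chord. He also constructed a minimizing sequence of sweepouts whose almost maximal slices are all close to chords.

The strongest general existence theorem goes back to Grove [G]: there is a chord whenever $N\hookrightarrow M$ is not a homotopy equivalence, in particular whenever $M$ is closed. Broćić, Cant and Shelukhin [BCS] extended the closed case to Reeb flows. Beach, Contreras-Peruyero, Griffin, Rotman and Searle [B+] bounded the length of a shortest chord. Each of these results produces one chord.

Finite multiplicity results include the $n$ chords of a convex disc (Bos [Bo]) and the $k+1$ chords of a submanifold of $\mathbb R^n$ with a complete metric (Hayashi [Hay]).

Serre [Se] found infinitely many chords when $M$ is closed and $N$ is a point. His method extends under assumptions on the inclusion, for instance when $N$ is contractible in $M$. Rational homotopy theory [GHV, GH] gives further criteria of this kind; Lemma 9 below is one. These homotopy criteria use a class of $M$ that does not come from $N$. They say nothing about, for example, the boundary of a regular neighbourhood of $S^3\vee S^3\vee S^3$ in $(S^3)^3$, whose inclusion is onto on all homotopy groups.

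### New results

Let $X$ be a closed connected manifold.

- $X$ is *virtually elliptic* if some finite cover is a nilpotent space and $\sum_{i\ge2}\dim\pi_i(X)\otimes\mathbb Q<\infty$. Examples are all homogeneous spaces and biquotients of compact Lie groups, flat manifolds, nilmanifolds, and their products.
- $X$ is *highly connected* if $\pi_1X$ is finite and, for some $r\ge2$, we have $\dim X\le3r-1$ and $H_i(\tilde X;\mathbb Q)=0$ for $0<i<r$. This includes every $X$ with finite fundamental group and dimension at most 5.

**Theorem A.** *Let $M$ be closed and $N$ connected. For every metric, $N$ has chords of arbitrarily large length in each of the following cases.*

1. *$M$ is virtually elliptic.*
2. *$M$ is highly connected.*
3. *$\dim M\le3$.*
4. *$\pi_1N$ is finite, and $N$ is virtually elliptic or highly connected.*
5. *$N$ is aspherical and $M$ is not; or $N$ is finitely covered by a torus and $\pi_1M$ is residually finite.*

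Cases 1–3 assume nothing about $N$, and case 4 assumes nothing about $M$. For disconnected $N$, apply the theorem to a component.

The next theorem gives both conclusions of [Z] at infinitely many levels, with no positivity hypothesis.

**Theorem B.** *Let $M$ be closed and virtually elliptic, with finite fundamental group. There are constants $a=a(M)$ and $C=C(M,g)$ with the following property. For every $N$ and every integer $j\ge1$ there is a homology class of multi-parameter sweepouts whose width $W_j$ satisfies:*

1. *$C^{-1}j\le\sqrt{W_j}\le Cj$.*
2. *$W_j$ is the energy of a chord $\gamma_j$ with $aj\le\operatorname{index}(\gamma_j)<a(j+1)$.*
3. *The class has a minimizing sequence $(\sigma_i)$ for which almost maximal implies almost critical. That is, for each $\varepsilon>0$ there is $\delta>0$ such that, for $i>1/\delta$, every slice of $\sigma_i$ with energy above $W_j-\delta$ is $\varepsilon$-close in $W^{1,2}$ to a chord of energy $W_j$.*

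*In particular, every $N$ has at least $j$ chords of length at most $Cj$, distinct up to reversal.*

Our last theorem finds chords where min-max finds none.

**Theorem C.** *Let $M$ be a complete orientable 3-manifold.*

1. *If $M$ is irreducible and is not the interior of a compact manifold, then every $N$ has chords of arbitrarily large length.*
2. *If $N$ has no chord, then $(M,N)$ is diffeomorphic to the normal bundle of $N$ with its zero section.*

Part 2 is optimal, since the zero section has no chord for a connection metric. Part 1 applies to a point in the Whitehead manifold, where the path space is contractible and every width is zero.

To my knowledge these theorems are new, apart from classical special cases and the elementary case A5, which is needed for A3.

**Scope.** I do not prove Theorem A for all closed pairs $(M,N)$. Also, as in Serre's theorem, different chords may run along the same closed geodesic. If no closed geodesic meets $N$ orthogonally, then chords of different lengths have different images.

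**Method.** Poincaré duality on $N$ makes the homology of the space of paths from $N$ to $N$ act on that of the space of paths from $N$ to a point, as in Sullivan's open string topology [Su]. We use this action at each stage of a Postnikov tower of $M$. The argument is modelled on the use of cohomology operators over complete intersections by Avramov and Buchweitz [AB].

Homology is rational unless stated otherwise.

## 2. Path spaces

Let $P$ be the Hilbert manifold of $W^{1,2}$ paths in $M$ with both ends on $N$, and let $E(\gamma)=\int_0^1|\gamma'|^2$. We use the following standard facts [G; Mi, §16].

- $E$ satisfies the Palais–Smale condition, and its critical points of positive energy are the chords.
- Each sublevel set deformation retracts onto a compact sublevel set in a finite-dimensional manifold of broken geodesics. This model has the same critical points, indices and nullities.

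The deformation lemma then gives:

**Lemma 1.** *If the chords of $N$ have bounded length, then $P$ is homotopy equivalent to a finite complex.*

For a map $f:N\to Y$ and a base point $y_0\in Y$, put
$$P(f)=\{(x,\gamma,y):\gamma(0)=f(x),\ \gamma(1)=f(y)\},$$
$$F(f)=\{(x,\gamma):\gamma(0)=f(x),\ \gamma(1)=y_0\},$$
where $\gamma$ is a continuous path in $Y$. Thus $F(f)$ is the homotopy fibre of $f$, and $P\simeq P(f)$ when $f$ is the inclusion. Evaluation at both ends, at one end, and at the midpoint gives fibrations
$$\Omega Y\to P(f)\to N\times N,\qquad F(f)\to P(f)\to N,\qquad F(f)^2\to P(f)\to Y. \tag{1}$$

If there is no chord, the inclusion of the constant paths $N\to P$ is a homotopy equivalence. The second fibration then shows that $N\to M$ is a homotopy equivalence. This is Grove's theorem.

Let $N$ be connected. The components of $P$ correspond to the double cosets in $\pi_1M$ of the image of $\pi_1N$. If $f':N'\to M'$ lifts the inclusion to covering spaces, then $P(f')$ is a covering of a union of components of the path space. This covering is finite when both given coverings are. So the conclusion of Lemma 1 passes to finite covers.

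**Lemma 2.** *Let $f:N\to M$ be a map of connected manifolds, and suppose $H_h(M)\ne0$ for some $h>\dim N$. Then $H_*(F(f))$ is infinite-dimensional.*

*Proof.* Suppose not, and let $V=H_s(F(f))$ be the top nonzero group, viewed as a local system on $M$. Let $h'\ge h$ be the largest degree in which $H_{h'}(M;L)\ne0$ for some finite-dimensional rational local system $L$. The Serre spectral sequence of $f$ with coefficients $f^*(L\otimes V^*)$ has
$$E^2_{h',s}=H_{h'}(M;L\otimes V^*\otimes V).$$
This group is nonzero, because the trace splits a trivial summand off $V^*\otimes V$. It survives by the maximality of $h'$ and $s$. So $N$ has homology in degree $h'+s>\dim N$, a contradiction. ∎

The next lemma is where we use that $N$ is a manifold. It holds over any field.

**Lemma 3.** *Let $N$ be closed, connected and oriented, and let $T\to N$ and $p:F\to N$ be fibrations. Let $\mu:T\times_NF\to F$ be a map, $K$ a space, and $s:K\times N\to T$ a map over $N$. Define $\theta:K\times F\to F$ by*
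$$\theta(u,v)=\mu\big(s(u,p(v)),v\big).$$
*If $\zeta\in H_*(K)$ satisfies $s_*(\zeta\times[N])=0$, then $\theta_*(\zeta\times\beta)=0$ for all $\beta\in H_*(F)$.*

*Proof.* A fibration $X\to N\times N$ has a Gysin map $\Delta^!:H_*(X)\to H_{*-k}(X|_\Delta)$. It is obtained by capping with the pullback of the Thom class of the diagonal $\Delta$, and it is natural for maps over $N\times N$.

For $X=K\times N\times F$, projection identifies $X|_\Delta$ with $K\times F$. The component of the diagonal class in $H^k(N)\otimes H^0(N)$ is, up to sign, the orientation class times $1$. Hence $\Delta^!(\zeta\times[N]\times\beta)=\pm\zeta\times\beta$. Naturality for $s\times\mathrm{id}:X\to T\times F$ gives
$$\theta_*(\zeta\times\beta)=\pm\mu_*\Delta^!\big(s_*(\zeta\times[N])\times\beta\big)=0.\qquad∎$$

## 3. Elliptic ambient manifolds

In this section $M$ is a nilpotent space whose homotopy groups are finitely generated, and finite in all large degrees. We consider maps $f:N\to M$ from closed connected oriented manifolds of dimension $k\le n$. Write $\Gamma=\pi_1M$, and let $\hat N\to N$ be the pullback of the universal cover of $M$.

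The Postnikov tower of a nilpotent space has a principal refinement [HMR, Ch. II]. Truncating it at a high degree gives
$$M\to Y_s\to\dots\to Y_1\to Y_0=K(\Gamma,1)$$
with the following properties.

- $Y_i\to Y_{i-1}$ is a principal bundle whose structure group is a topological abelian group $G_i=K(A_i,m_i)$, with $A_i$ cyclic and $m_i\ge2$.
- $Y_i\to Y_{i-1}$ is onto on all homotopy groups.
- The homotopy fibre of $M\to Y_s$ is $(2n+2)$-connected and has finite homotopy groups.

Let $P_i$ and $F_i$ be the path spaces of the composite $N\to Y_i$. The maps $P(f)\to P_s$ and $F(f)\to F_s$ are isomorphisms on rational homology, and on integral homology in degrees at most $2n$. At the bottom of the tower,
$$F_0\simeq\hat N,\qquad P_0\simeq Q:=(\hat N\times\hat N)/\Gamma .$$

The group $K_i=\Omega G_i=K(A_i,m_i-1)$ acts on $P_i$ and $F_i$ by pointwise multiplication of paths. It acts simply transitively on the lifts, with prescribed endpoints, of a path in $Y_{i-1}$. So $P_i\to P_{i-1}$ and $F_i\to F_{i-1}$ are principal $K_i$-fibrations. Write $X'\to X$ for either of them, and $m=m_i$. There are three types of step.

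**(F)** If $A_i$ is finite, then $H_*(X')\cong H_*(X)$.

**(E)** If $A_i=\mathbb Z$ and $m$ is even, then $K_i$ has the rational homology of $S^{m-1}$. There is a Gysin sequence, with Euler class $e\in H^m(X)$:
$$H_d(X')\to H_d(X)\xrightarrow{\ \cap e\ }H_{d-m}(X)\to H_{d-1}(X').$$

**(O)** If $A_i=\mathbb Z$ and $m$ is odd, then $H_*(K_i)=\mathbb Q[z]$ with $|z|=m-1$. The bar spectral sequence $\operatorname{Tor}^{\mathbb Q[z]}(H_*X',\mathbb Q)\Rightarrow H_*X$ has two columns. It gives an exact sequence
$$H_{d-m+1}(X')\xrightarrow{\ z\ }H_d(X')\to H_d(X)\to H_{d-m}(X').$$

**Proposition 4.** *There is $c=c(M,n)$ with the following property. If $H_*(\hat N)$ is finite-dimensional and $H_d(P(f))=0$ for $c$ consecutive integers $d\ge0$, then $H_*(F(f))$ is finite-dimensional.*

*Proof.* **Step 1: in a step of type (E), the Euler class $e\in H^m(P_{i-1})$ satisfies $e^{2n+1}=0$.**

Over a component of a fibre of $P_{i-1}\to N\times N$, the map $P_i\to P_{i-1}$ is equivalent to the map of identity components $\Omega_0Y_i\to\Omega_0Y_{i-1}$. This map is onto on homotopy groups. By the Milnor–Moore theorem it is onto on rational homology, hence injective on cohomology.

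Since $e$ pulls back to zero on $P_i$, it therefore vanishes on every fibre of $P_{i-1}\to N\times N$. Cover $N\times N$ by $2k+1$ open sets, each a disjoint union of contractible open sets. The class $e$ vanishes over each of them, so $e^{2k+1}=0$.

**Step 2: gaps in homology pass down the tower.**

Suppose $H_d(P_i)=0$ for $u\le d\le v$. We claim that
$$H_d(P_{i-1})=0\quad\text{for }u+2nm_i\le d\le v .$$
For types (F) and (O) this is immediate. For type (E), the map $\cap e$ is injective on $H_{d-lm}(P_{i-1})$ for $0\le l\le2n$. So $\cap e^{2n+1}$ is injective on $H_d(P_{i-1})$, and Step 1 proves the claim.

Take $c=n+1+(2n+1)\sum_im_i$. Then the homology of every $P_i$ vanishes in more than $n+\sum_im_i$ consecutive nonnegative degrees.

**Step 3: finiteness passes up the tower.**

By hypothesis $H_*(F_0)$ is finite-dimensional. Suppose $H_*(F_{i-1})$ is finite-dimensional. For types (F) and (E), so is $H_*(F_i)$.

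For type (O), Step 2 provides $l\ge0$ with $H_{k+l(m-1)}(P_i)=0$. Hence $z^l\cdot[N]=0$, where $N\subset P_i$ is the set of triples $(x,\text{constant path},x)$.

Apply Lemma 3 with $K=K_i$, $F=F_i$, and $T=P_i$ fibred over $N$ by the terminal point. Let $\mu$ be concatenation and let $s$ be the action on constant paths. Reparametrization shows that $\theta$ is homotopic to the action of $K_i$ on $F_i$. Therefore $z^l$ acts as zero on $H_*(F_i)$.

By the exact sequence in (O), the quotient $H_*(F_i)/zH_*(F_i)$ embeds in $H_*(F_{i-1})$. It follows that
$$\dim H_*(F_i)\le l\cdot\dim H_*(F_{i-1})<\infty.\qquad∎$$

**Proposition 5.** *If $P(f)$ is homotopy equivalent to a finite complex, then $H_*(\hat N)$ is finite-dimensional.*

*Proof.* Apply the Serre spectral sequence to the fibre sequences $P_i\to P_{i-1}\to K(A_i,m_i)$. By downward induction, $H_d(P_i;\mathbb Z)$ is finitely generated for all $i$ and all $d\le2n$. Since $Q$ is a manifold of dimension $2k$, the total homology $H_*(Q;\mathbb F_p)$ is finite for each prime $p$.

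*Claim.* Let $\Gamma$ be any finitely generated nilpotent group, $\hat N\to N$ a principal $\Gamma$-covering, and $Q=(\hat N\times\hat N)/\Gamma$. If $H_*(Q;\mathbb F_p)$ is finite, then so is $H_*(\hat N;\mathbb F_p)$.

We induct on the Hirsch length of $\Gamma$. The claim is clear if $\Gamma$ is finite. Otherwise $\Gamma$ has a central element $t$ of infinite order, which acts on $Q$ by $t[x,y]=[tx,y]$. After replacing $t$ by a power, it acts trivially on the finite group $H_*(Q;\mathbb F_p)$.

Apply Lemma 3 with $T=Q$, $F=\hat N$, $K=\langle t\rangle$ and
$$\mu([x,y],y)=x,\qquad s(t^l,\Gamma y)=[t^ly,y],\qquad \zeta=t-1\in H_0(K;\mathbb F_p).$$
It shows that $t$ acts trivially on $H_*(\hat N;\mathbb F_p)$. By the Wang sequence, $H_*(\hat N;\mathbb F_p)$ embeds in $H_*(\bar N;\mathbb F_p)$, where $\bar N=\hat N/\langle t\rangle$.

The Wang sequence also shows that
$$Q/\langle t\rangle=(\bar N\times\bar N)/(\Gamma/\langle t\rangle)$$
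has finite mod $p$ homology. By induction, so does $\bar N$. This proves the claim.

The ring $\mathbb Z\Gamma$ is Noetherian, so $B=H_*(\hat N;\mathbb Z)$ is a finitely generated module over it. By a theorem of P. Hall [Ha], a finitely generated module over the integral group ring of a polycyclic group contains a free abelian subgroup whose quotient is a torsion group involving only finitely many primes. For any other prime $p$, the group $B\otimes\mathbb Z_{(p)}$ is free over $\mathbb Z_{(p)}$. Hence
$$\dim B\otimes\mathbb Q=\dim B/pB\le\dim H_*(\hat N;\mathbb F_p)<\infty.\qquad∎$$

**Theorem 6.** *Let $M$ be a complete manifold that is a nilpotent space whose homotopy groups are finitely generated, and finite in all large degrees. If $H_h(M;\mathbb Q)\ne0$ for some $h>\dim N$, then $N$ has chords of arbitrarily large length.*

*Proof.* Suppose not. Let $f$ be the map to $M$ from a connected oriented finite cover of a component of $N$. By Lemma 1, $P(f)$ is homotopy equivalent to a finite complex. Propositions 5 and 4 show that $H_*(F(f))$ is finite-dimensional, contradicting Lemma 2. ∎

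Applying this to an oriented nilpotent finite cover of $M$ proves **Theorem A1**. The inequality $h>\dim N$ is sharp, as zero sections of vector bundles over spheres show.

## 4. Proof of Theorem B

We need Gromov's length estimate [Gr] with variable endpoints. The proof follows his idea.

**Lemma 7.** *Let $M$ be closed and simply connected. There is $C_0=C_0(M,g)$ such that every continuous family of paths $(\gamma_z)_{z\in Z}$, with $Z$ a finite $d$-dimensional complex, is homotopic relative to endpoints to a family of $C_0(d+1)$-Lipschitz paths.*

*Proof.* Triangulate $M$ smoothly. Choose a smooth map $h:M\to M$ that is homotopic to the identity and constant on an open neighbourhood $O$ of the 1-skeleton.

Let $\eta=1/(2n+2)$. Define $\phi:M\to M$ by replacing each barycentric coordinate $\lambda$ with $\max(\lambda-\eta,0)$ and normalizing. This map is Lipschitz and homotopic to the identity. If all coordinates of $x$ and $y$ differ by less than $\eta$, then $\phi(y)$ lies in the smallest simplex containing $x$.

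For large $m$, each arc $\phi\gamma_z|_{[i/m,(i+1)/m]}$ therefore lies in a simplex. Straighten these arcs to obtain polygons with corners $x_0(z),\dots,x_m(z)$.

Deform $(x_1,\dots,x_{m-1}):Z\to M^{m-1}$ into the $d$-skeleton of the product cell structure. The usual cell-by-cell deformation keeps each point in the closure of its original open cell. So consecutive corners stay in a common simplex, and we obtain a homotopy of polygons. Afterwards at most $d$ inner corners are not vertices of the triangulation. Thus at most $2d+2$ sides of each polygon leave the 1-skeleton.

Choose continuous functions $w_i:Z\to[0,1]$ that equal $0$ when the $i$-th side lies in the 1-skeleton and $1$ when it is not contained in $O$. Apply $h$, and traverse the image of the $i$-th side in time $w_i(z)+1/m$. The total time is at most $2d+3$. The speed is uniformly bounded, because the image of a side is constant unless $w_i=1$.

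Finally, attach at both ends the tracks of a fixed Lipschitz homotopy from the identity to $h\phi$, and rescale time to $[0,1]$. ∎

Let $f:N'\to\tilde M$ lift the inclusion, where $N'$ is a connected oriented finite cover of a component of $N$. Let $P'$ be the $W^{1,2}$ version of $P(f)$. It finitely covers a union of components of $P$, so the facts recalled in §2 apply to $E$ on $P'$.

Take $c=c(\tilde M,n)$ from Proposition 4 and put $a=c+4n$. Since $\tilde M$ is simply connected, the pullback of its universal cover is $N'$ itself. By Proposition 4 and Lemma 2, for each $j\ge1$ there is a class
$$0\ne\alpha\in H_d(P'),\qquad aj+n\le d<aj+n+c .$$
A *sweepout* in this class is a singular cycle $\sigma$ representing $\alpha$. It projects to a $d$-parameter family of curves in $M$ with ends on $N$. Define
$$W_j=W=\inf_\sigma\max_\sigma E .$$
Small sublevel sets retract onto the constant paths, which form a manifold of dimension $k<d$. Hence $W>0$.

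**Upper bound.** Apply Lemma 7 to a cycle representing $\alpha$, and replace the resulting paths by fine geodesic polygons. This gives $\sqrt W\le C_0(d+1)\le2aC_0j$.

**Index.** Work in a broken geodesic model of $\{E\le W+1\}$. By Sard's theorem there are regular values $W^-<W<W^+$ arbitrarily close to $W$. The definition of $W$ gives
$$H_d(\{E\le W^+\},\{E\le W^-\})\ne0 .$$
So every sufficiently $C^2$-close Morse approximation of $E$ has a critical point of index $d$ between these levels. In the limit we obtain a chord $\gamma_j$ of energy $W$ with
$$\operatorname{index}\gamma_j\le d\le\operatorname{index}\gamma_j+\operatorname{nullity}\gamma_j .$$
The Jacobi fields satisfying the boundary condition at one end form a space of dimension $n$, so the nullity is at most $n$. This proves part 2.

**Lower bound.** Let $\iota$ be the injectivity radius of $M$. Divide $\gamma_j$ into $\lfloor\sqrt W/\iota\rfloor+1$ arcs shorter than $\iota$. The index form is positive definite on fields that vanish at the ends of all these arcs. Hence
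$$4nj\le\operatorname{index}\gamma_j\le2n+n\sqrt W/\iota,$$
and so $\sqrt W\ge2\iota j$. This completes part 1.

**Almost maximal slices.** This step is the standard deformation argument. Let $\Phi_t$ be the negative gradient flow of $E$. Choose sweepouts $\tau_i$ with maximal energy at most $W+1/i$, and put $\sigma_i=\Phi_1\tau_i$. Suppose $i>1/\delta$ and $E(\Phi_1x)>W-\delta$ for a slice $x$ of $\tau_i$. Then
$$\int_0^1\|\nabla E(\Phi_tx)\|^2\,dt<2\delta .$$
So $\Phi_1x$ lies within distance $\sqrt{2\delta}$ of a point where $\|\nabla E\|^2<2\delta$ and $|E-W|<\delta$. Part 3 now follows from the Palais–Smale condition. ∎

## 5. Proof of Theorems A2 and A4

Write $S_X(t)=\sum_d\dim H_d(X)\,t^d$. We compare the pole orders of such series. Similar comparisons are used in commutative algebra, for example by Şega [Sg].

**Lemma 8.** *Let $X$ be a closed, simply connected, highly connected manifold that is not rationally elliptic. There is $r_0\in(0,1)$ with the following property. Let $F$ be the homotopy fibre of a map from a finite complex to $X$, and suppose $H_*(F)$ is infinite-dimensional. Then $S_F$ is a rational function with radius of convergence $r_0$ and a simple pole at $r_0$. This applies in particular to $F=\Omega X$.*

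*Proof.* Let $m=\dim X\le3r-1$. The reduced homology of $X\setminus\{pt\}$ lies in degrees $r,\dots,m-r$, and $m-r\le2r-1$. So this space is rationally a wedge of spheres $S^{d_1+1}\vee\dots\vee S^{d_b+1}$, with $1\le d_i\le m-3$.

Since $X$ is not elliptic, its cohomology is not generated by one element. The Halperin–Lemaire theorem on inertness of the top cell [HL] then gives
$$U:=H_*(\Omega X)=\mathbb Q\langle x_1,\dots,x_b\rangle/(\omega),\qquad |x_i|=d_i,\quad|\omega|=m-2 .$$
The quadratic part of $\omega$ is nondegenerate by Poincaré duality.

By a theorem of J. Zhang (see [Pi, §2.3]), such an algebra with $b\ge2$ is regular of global dimension two. Piontkovski [Pi, §4] proved that these algebras are graded coherent: their finitely presented graded modules are closed under kernels, cokernels and extensions.

It follows that $S_{\Omega X}=1/q$, where
$$q(t)=1-\sum_{i=1}^b t^{d_i}+t^{m-2}.$$
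It also follows that every finitely presented graded $U$-module has a finite resolution by finitely generated free modules. Its Hilbert series is therefore a polynomial divided by $q$.

If $b=2$, then $q=(1-t^{d_1})(1-t^{d_2})$. The loop space homology would grow polynomially, and $X$ would be elliptic [FHT, §33]. So $b\ge3$ and $q(1)<0$. Thus $q$ has a root in $(0,1)$ and a root in $(1,\infty)$. By Descartes' rule of signs, these roots are simple and there are no other positive roots. Let $r_0$ be the smaller one.

Attaching a cell to a complex over $X$ changes the homology of the homotopy fibre by a long exact sequence of $U$-modules whose relative term is free of rank one. By coherence and induction on cells, $H_*(F)$ is finitely presented. Hence $S_F=p/q$ for a polynomial $p$.

If $H_*(F)$ is infinite-dimensional, the radius of convergence of $S_F$ is at most $1$. By Pringsheim's theorem this radius is a pole. So it equals $r_0$, and the pole is simple. ∎

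**Proof of A2.** By A1 we may assume that $M$ is not elliptic. Suppose the chords have bounded length. Lift the inclusion to $f:N'\to\tilde M$, with $N'$ a connected finite cover of $N$. Then $P(f)$ is homotopy equivalent to a finite complex, and $F=F(f)$ has infinite-dimensional homology by Lemma 2.

By (1), Lemma 8 applies to both $F$ and $F\times F$. So $S_F$ and $S_F^2$ both have a simple pole at $r_0$, which is impossible. ∎

The next lemma is a standard use, in the spirit of [GH], of the Félix–Halperin mapping theorem [FHT, §28]. That theorem says that if a map $X\to Y$ of simply connected spaces is injective on rational homotopy, then the rational Lusternik–Schnirelmann categories satisfy $\operatorname{cat}_0X\le\operatorname{cat}_0Y$.

**Lemma 9.** *Suppose $N$ is connected and its chords have bounded length. For $d\ge3$, the cokernels of $\pi_d(N)\otimes\mathbb Q\to\pi_d(M)\otimes\mathbb Q$ vanish for odd $d$, and their total dimension is finite.*

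*Proof.* Take classes $\alpha_i\in\pi_{d_i}(M)$, $1\le i\le u$, that are independent in the cokernel. Put $X_i=S^{d_i-1}$ for even $d_i$, and $X_i=\Omega S^{d_i}$ for odd $d_i$. The rational homotopy of $X_i$ is one-dimensional and lies in degree $d_i-1$.

The $\alpha_i$ and loop multiplication define a map $X=\prod_i X_i\to\Omega M\to P$. By the first fibration in (1), it is injective on rational homotopy. It lifts to the universal cover of a component of $P$.

By Lemma 1, this cover is homotopy equivalent to a complex of some finite dimension $D$. The mapping theorem bounds the rational cup length of $X$ by $D$. That cup length is at least $u$, and it is infinite if some $d_i$ is odd. ∎

**Proof of A4.** Suppose the chords have bounded length. Then $\pi_1M$ is a finite union of double cosets of a finite group, so it is finite. If $N$ is elliptic, Lemma 9 shows that $M$ is elliptic, contradicting A1.

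Otherwise Lemma 8 applies to $\tilde N$ and gives a number $r_0$. Let $f:\tilde N\to\tilde M$ lift the inclusion. The space $F=F(f)$ has infinite-dimensional homology by Lemma 2, and it is the fibre of $P(f)\to\tilde N$. So $S_F$ and $S_{\Omega\tilde N}$ converge on $[0,r_0)$ and have simple poles at $r_0$.

For a simply connected space $X$ with $\rho_d=\dim\pi_d(X)\otimes\mathbb Q$, the Milnor–Moore and Poincaré–Birkhoff–Witt theorems give
$$S_{\Omega X}(t)=\prod_{d\text{ even}}(1+t^{d-1})^{\rho_d}\prod_{d\text{ odd}}(1-t^{d-1})^{-\rho_d}.$$
With Lemma 9, this yields $S_{\Omega\tilde M}\le C_1S_{\Omega\tilde N}$ on $[0,r_0)$ for some constant $C_1$.

Now $F\times F$ is the fibre of $P(f)\to\tilde M$. Filtering by the finitely many cells of a model of $P(f)$ gives $S_F^2\le C_2S_{\Omega\tilde M}$ on $[0,r_0)$. Hence
$$S_F(t)^2\le C_1C_2\,S_{\Omega\tilde N}(t)\qquad(0\le t<r_0).$$
The left side has a double pole at $r_0$ and the right side has a simple pole, a contradiction. ∎

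## 6. Proof of Theorems A5 and A3

In both proofs we suppose that the chords have bounded length, and we write $\pi=\pi_1M$.

**Proof of A5.** Let $N$ be aspherical, and lift the inclusion to $f:\tilde N\to\tilde M$. Then $P(f)\simeq\Omega\tilde M$ covers a component of the path space. So its homology over any field vanishes in large degrees. In the spectral sequence of the path fibration of $\tilde M$, the product of the top homology groups of base and fibre survives. Hence $\tilde M$ is acyclic over every field, and $M$ is aspherical. This proves the first assertion.

Now suppose that $T^k$ finitely covers $N$ and that $\pi$ is residually finite. The image $A\le\pi$ of $\pi_1T^k$ has finitely many double cosets. So only finitely many subgroups of $\pi$ contain $A$.

The intersection $\bar A$ of the finite-index subgroups containing $A$ therefore has finite index. It is abelian by residual finiteness. Inside $\bar A$ the double cosets of $A$ are ordinary cosets, so $A$ has finite index in $\pi$.

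Thus a finite cover of $M$ is a closed aspherical $n$-manifold whose fundamental group is abelian with $k<n$ generators. This is impossible. ∎

**Proof of A3.** The group $\pi$ is residually finite; in dimension 3 this follows from [He2] and geometrization. By A4 and A5, we may assume that $M$ is an aspherical 3-manifold and that $N$ is a surface with $\chi(N)<0$.

Let $\Gamma=\pi_1N$ and $K=\ker(\Gamma\to\pi)$. Since $\pi$ is infinite and there are finitely many double cosets, $\Gamma/K$ is infinite.

*Case $K\ne1$.* By (1), the fundamental group of $P$ at a constant path is
$$S=\{(x,y)\in\Gamma\times\Gamma:xy^{-1}\in K\}.$$
It is finitely presented by Lemma 1. By [BHMS], a finitely presented subgroup of a product of two surface groups has a finite-index subgroup that is a product of at most two surface groups. Free groups count as surface groups here.

Since $K$ is nonabelian free and $S\supset K\times K$, this finite-index subgroup is $A\times B$ with both factors nontrivial and finitely generated. Its two projections have finite index in $\Gamma$.

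The first projections of $A$ and $B$ are commuting normal subgroups of a hyperbolic surface group, so one of them is trivial. Say $B\subset1\times K$. The second projection of $B$ is then a nontrivial finitely generated normal subgroup of a hyperbolic surface group, so it has finite index. This contradicts $[\Gamma:K]=\infty$.

*Case $K=1$.* The preimage of $N$ in $\tilde M$ is a union of disjoint properly embedded planes, and its dual graph is a tree. The orbits of $\pi$ on pairs of edges correspond to the finitely many double cosets. So the tree has bounded diameter, and hence has a leaf.

The corresponding closed region $R\subset\tilde M$ is bounded by a single plane. It is contractible by the van Kampen and Mayer–Vietoris theorems. Its quotient $R_0$ by its stabilizer is a component of $M$ cut along $N$, and so is compact. The inclusion $\partial R_0\to R_0$ is a homotopy equivalence. This contradicts $H_3(R_0,\partial R_0;\mathbb F_2)\ne0$. ∎

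## 7. Proof of Theorem C

Let $\rho=\operatorname{dist}(\cdot,N)$, which is a proper function. The following variant of Klingenberg's lemma holds in all dimensions.

**Lemma 10.** *Let $r,\varepsilon>0$, and suppose that no chord is longer than $2r$. Put $V=\{\rho>r\}$ and $A=\{r<\rho<r+\varepsilon\}$. Then every path in $V$ with ends in $A$ is homotopic in $V$, relative to its ends, to a path in $A$.*

*Proof.* Let $\hat V$ be the universal cover of a component of $V$, and let $\hat A$ be the preimage of $A$. We must show that $\hat A$ is connected.

Given $x\in\hat V$, take a shortest segment from its image to $N$, and lift the part lying in $V$ starting at $x$. The lift ends in a component of $\hat A$, which we call a *label* of $x$. A point of $\hat A$ has its own component as its only label.

Limits of shortest segments are shortest segments. So if $x_i\to x$, any sequence of labels of the $x_i$ has a constant subsequence whose value is a label of $x$. It follows that the set $Z$ of points with more than one label is closed, and that the label is locally constant off $Z$.

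Suppose $\hat A$ is disconnected. Then $Z$ is nonempty. It is invariant under deck transformations, so $\rho$ attains a minimum $R\ge r+\varepsilon$ on $Z$, at some point $x$. Take two segments from $x$ with different labels.

If they leave $x$ in opposite directions, they form a chord of length $2R>2r$, which is excluded. Otherwise, cut the corner at $x$ by a short geodesic. This gives a path in $\hat V$ that joins two different components of $\hat A$ and on which $\rho<R$. The path avoids $Z$, so its label is constant, a contradiction. ∎

If the chords have bounded length, Lemma 10 gives the following property.

**(T)** *For every compact polyhedron $L\subset M$, each component of $M\setminus L$ has finitely generated fundamental group.*

Indeed, take $r$ large, with $L\subset\{\rho<r\}$, and take a compact polyhedron $L'\supset\{\rho\le r+1\}$. Choose a base point in the given component with $\rho<r+1$. By Lemma 10, every based loop in $M\setminus L$ can be deformed into $L'\setminus L$, which has the homotopy type of a finite complex.

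This argument uses only large values of $r$. So (T) also holds for any manifold that agrees, outside a compact set, with a union of ends of $M$.

Tucker's theorem [Tu] says that a connected orientable irreducible 3-manifold with property (T) is obtained from a compact manifold by removing a closed subset of its boundary. This proves **part 1**.

For **part 2**, suppose there is no chord. By Grove's theorem, $H_*(M,N;\mathbb Z)=0$. Let $X$ be a component of the complement of a thin open tube around $N$, and let $S=\partial X$. It suffices to prove that $X\cong S\times[0,\infty)$.

By excision, $H_*(X,S;\mathbb Z)=0$. So $S$ is connected and $X$ is noncompact. Moreover $X$ has one end, because $H^1_c(X)\cong H_2(X,S)=0$. Lemma 10, with $r$ and $\varepsilon$ small, shows that $\pi_1S\to\pi_1X$ is onto.

*Suppose $S$ is a sphere.* Then $X\cup B^3$ is a contractible open manifold with property (T). It is irreducible by the Poincaré conjecture, proved by Perelman. By Tucker's theorem it is the interior of a compact contractible 3-manifold, so it is $\mathbb R^3$. Hence $X\cong S^2\times[0,\infty)$.

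*Suppose $S$ has positive genus.* A homology equivalence induces isomorphisms on all lower central quotients of fundamental groups [St], and $\pi_1S$ is residually nilpotent. So $\pi_1S\to\pi_1X$ is an isomorphism.

Next we show that $X$ is irreducible. An embedded sphere separates $X$, since $H_1(S)\to H_1(X)$ is onto. The side $D$ not containing $S$ is simply connected, since $\pi_1S\to\pi_1X$ is onto.

If $D$ were noncompact, the other side would be compact, with boundary consisting of $S$ and a sphere. By duality, $H_1(S)\to H_1(X)$ would then have a kernel, which is impossible. So $D$ is compact, and it is a ball by the Poincaré conjecture.

Tucker's theorem now gives a compact irreducible manifold $\bar X$ from which $X$ is obtained by deleting the boundary components other than $S$. Since $\pi_1S\to\pi_1\bar X$ is an isomorphism, Stallings' product theorem [He1, Ch. 10] gives $\bar X\cong S\times[0,1]$. Hence $X\cong S\times[0,\infty)$. ∎
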